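\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf Bound states for logarithmic Schr\"odinger equations with potentials falling faster than quadratically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Concentrating solutions of
\[
-\e^2\Delta v+V(x)v=v\log v^2\quad\text{in }\R^N
\]
are known to exist for small $\e$ when $V\ge -C(1+|x|^2)$. We remove this restriction in two ways. First, we obtain positive solutions with Gaussian decay under a quadratic form inequality which imposes no pointwise growth rate on $V$ and whose constant is optimal. Second, we treat potentials such as $|x|^2-|x|^4$, for which we show that there is no positive solution. For these we construct sign-changing $L^2$ bound states concentrating at a local minimum or another topologically nontrivial critical point of $V$, in every dimension and without symmetry.
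\end{abstract}

\section{Introduction and main Results}

This paper deals with real solutions of
\begin{equation}\label{eq}
-\e^2\Delta v+V(x)v=v\log v^2\quad\text{in }\R^N,
\end{equation}
where $N\ge1$, $V$ is continuous and $\e>0$ is small. They are the profiles of standing waves in the nonlinear wave mechanics of \cite{BM}. For $V\equiv\mu$ and $\e=1$, the basic solution is the Gausson
\[
U^\mu(x)=\exp\{(N+\mu-|x|^2)/2\}.
\]
When $V$ is bounded below, solutions close to rescaled Gaussons were found by variational methods in \cite{AM,AJ} and by a reduction in \cite{LN}. Logarithmic singularities of $V$ are treated in \cite{ITWZ}.

The closest work to ours is that of C.~Zhang and X.~Zhang \cite{ZZ}. They allowed $V$ to be unbounded below at infinity, subject to
\begin{enumerate}
\item[(V0)] $V(x)\ge-C(1+|x|^2)$ for some $C$.
\end{enumerate}
They obtained positive concentrating solutions if, for a bounded open set $\Omega$ with smooth boundary, either (V1) or both (V2) and (V3) below hold. These local conditions go back to \cite{DF1,DF2}.
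\begin{enumerate}
\item[(V1)] $\Omega$ is connected and $\mu:=\min_{\Ob}V<\min_{\partial\Omega}V$.
\item[(V2)] $V\in C^1$, and there are nonempty compact sets $\mathcal B_0\subset\mathcal B\subset\Omega$ with
$\mu:=\inf_\gamma\max_{\mathcal B}V\circ\gamma>\max_{\mathcal B_0}V$.
Here $\gamma$ runs over the maps in $C(\mathcal B,\Omega)$ fixing each point of $\mathcal B_0$.
\item[(V3)] The tangential gradient $\partial_TV$ has no zero on $\partial\Omega\cap\{V=\mu\}$.
\end{enumerate}
Later work on repulsive potentials includes \cite{CS}, on the inverted harmonic oscillator, and \cite{ZL}, on radial potentials decreasing logarithmically. All the existence results for \eqref{eq} that we know assume at least (V0) near infinity.

We first replace (V0) by a condition on the quadratic form of $V$.
\begin{enumerate}
\item[(H1)] There are $\theta\in(0,1)$ and $C>0$ such that, for all $\ph\in C_0^\infty(\R^N)$,
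\begin{equation}\label{form}
-\int V\ph^2\le\theta\,|\nabla\ph|_2\,|x\ph|_2+C\int(1+|x|^2)\ph^2 .
\end{equation}
\end{enumerate}

\begin{theorem}\label{th1}
Assume (H1), and either (V1) or (V2)--(V3). For all small $\e>0$, equation \eqref{eq} has a positive solution $v_\e$, with a global maximum point $x_\e\in\Omega$, such that:
\begin{itemize}
\item[(i)] $V(x_\e)\to\mu$ and $v_\e(\e\,\cdot+x_\e)\to U^\mu$ in $H^1(\R^N)$ as $\e\to0$. If $V\in C^1$, then $\nabla V(x_\e)\to0$.
\item[(ii)] $v_\e(x)\le C\exp\{-|x-x_\e|^2/(5\e^2)\}$ in $\R^N$.
\item[(iii)] If $V$ is locally H\"older continuous and satisfies (V0), then $v_\e$ has no other local maximum point.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
Condition (V0) gives \eqref{form} with $\theta=0$, so Theorem \ref{th1} extends \cite[Theorems 1 and 2]{ZZ}. (We state (iii) for H\"older potentials because its proof, which comes from \cite{DF1}, uses $C^2$ convergence.) More generally, (H1) holds if
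\[
V\ge-C(1+|x|^2)+\dv\mathbf F,\qquad |\mathbf F(x)|\le\theta|x|/2,
\]
since $-\int\ph^2\dv\mathbf F=2\int\ph\,\mathbf F\cdot\nabla\ph$. For instance, $V$ may equal $e^{|x|}\sin e^{|x|}$ outside a ball.
\end{remark}

Condition (H1) excludes potentials with $V(x)/|x|^2\to-\infty$, and Theorem \ref{th3} will show that these have no positive solutions. Our second result is that concentrating bound states nevertheless exist for a large class of them. We assume:
\begin{enumerate}
\item[(H2)] $V-V_1$ is bounded for some $V_1\in C^1(\R^N)$ which, for large $|x|$, satisfies
\[
\beta V_1-x\cdot\nabla V_1\ge c|x|^\alpha,\qquad V_1\ge-\exp(|x|^\sigma).
\]
Here $c>0$, $\alpha>2$, $0<\sigma<\alpha/2-1$, and $\beta\ge\alpha$ is a $C^2$ function, bounded together with its first two derivatives.
\end{enumerate}
With constant $\beta$, this covers $-|x|^q$ for all $q>2$, $-e^{|x|}$, and every polynomial of degree greater than two whose leading form is negative definite. With nonconstant $\beta$ it covers $x^2-x^3$ on the line. In this setting we use a homological version of (V2).
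\begin{enumerate}
\item[(V4)] $V\in C^1$, and there are a compact set $A\subset\Ob$ and a nonzero class $\mathfrak a\in H_j(\Ob,A;\mathbb Z_2)$ with
$\mu:=\inf_{z\in\mathfrak a}\max_{|z|}V>\sup_AV$,
where $|z|$ is the support of the relative cycle $z$. Moreover, every interval $(\mu-\delta,\mu)$ contains a regular value of $V$ on $\Ob$.
\end{enumerate}
The last requirement is automatic for $V\in C^N$, by Sard's theorem. Conditions (V3)--(V4) hold in a small ball around any nondegenerate critical point, and around any isolated critical point which is a local maximum.

\begin{theorem}\label{th2}
Assume (H2), and either (V1) or (V3)--(V4). For all small $\e>0$, there are a solution $v_\e\in L^2(\R^N)$ of \eqref{eq} and a point $x_\e\in\Omega$ such that, as $\e\to0$:
\begin{itemize}
\item[(i)] $V(x_\e)\to\mu$. If $V\in C^1$, then $\nabla V(x_\e)\to0$.
\item[(ii)] $v_\e(\e\,\cdot+x_\e)-U^\mu\to0$ in $L^2(\R^N)$, and uniformly on $\{|x|\le T/\e\}$ for each fixed $T$.
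\end{itemize}
\end{theorem}

The decay at infinity in Theorem \ref{th2} is in the $L^2$ sense. We do not claim pointwise decay in general; for $N=1$ see Remark \ref{rem1d}. The third theorem shows in what sense these results are sharp.

\begin{theorem}\label{th3}
\begin{itemize}
\item[(i)] If $\limsup_{|x|\to\infty}V(x)|x|^{-2}<-1/(4\e^2)$, every nontrivial solution of \eqref{eq} changes sign.
\item[(ii)] For every $N$ there is a smooth $V$ satisfying (V1), and \eqref{form} with $\theta=1$, such that \eqref{eq} has no positive solution for any $\e>0$.
\item[(iii)] If $N=1$ and $V(x)=-x^2\log|x|$ for large $|x|$, then \eqref{eq} has no nontrivial $L^2$ solution for any $\e>0$.
\end{itemize}
\end{theorem}

By (i), the solutions of Theorem \ref{th2} must change sign when $V/|x|^2\to-\infty$. By (ii), the range $\theta<1$ in Theorem \ref{th1} cannot be enlarged. By (iii), (H2) cannot be replaced by $V/|x|^2\to-\infty$. For $V=-|x|^2$, Gaussian solutions exist exactly when $\e\le1/2$ (see \cite{ZZ,CS}), and (i) excludes all positive solutions for larger $\e$.

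Let us describe the proofs. As in \cite{DF1,ZZ}, we truncate the nonlinearity away from the peak. We also truncate it near the peak, so that a saddle point reduction in the sense of Amann \cite{Am} applies although $s\log s^2$ is not Lipschitz. For Theorem \ref{th1}, the truncation is then removed by a weighted estimate of Agmon's type \cite{Ag}.

For Theorem \ref{th2} the exterior problem is not coercive, and the small tail of the peak may resonate with it. That steep repulsive potentials admit oscillating $L^2$ solutions is classical for linear equations (the limit circle case); see \cite{SM} for a recent asymptotic and numerical study which includes the cubic equation on the line. To treat the nonlinear problem without symmetry, we proceed in three steps.
\begin{itemize}
\item On an arbitrarily large ball we choose a boundary condition for which a weighted linear problem has at most $\e^{-C}$ eigenvalues in $(-1/\e,1/\e)$. This uses a multiplier of Morawetz type \cite{Mo} and the Birman--Krein--Vishik description of extensions \cite{AS}.
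\item The functional of the problem without the peak is even. The eigenvalue count and the pigeonhole principle give a homology class at a very small energy level which survives exponentially small perturbations. This adapts the idea of perturbation from symmetry \cite{BB,Ra,DL}, with a variant of the index of \cite{FR}.
\item The interaction with the peak is exponentially small. The product of that class with the class given by $V$ therefore yields a solution.
\end{itemize}

Section \ref{s2} contains the reduction. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\begin{notation}
We write $|\cdot|_p$ for the $L^p$ norm, $\|\cdot\|$ for the $H^1$ norm, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $s^\pm=\max\{\pm s,0\}$. Solutions are weak solutions in $H^1_{loc}$; they belong to $W^{2,q}_{loc}$ for all $q<\infty$. In Sections \ref{s2}--\ref{s4}, $\e$ is small and $o(1)$ refers to $\e\to0$. There the constants $C,c>0$ are independent of $\e$, and all estimates are uniform in the parameters $\xi,w,L$ introduced below.
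\end{notation}

\section{Modified problem and preliminaries}\label{s2}

Fix $R_0$ with $\Ob\subset B(0,R_0)$, and $R\ge4R_0$. Under (H1), take $R$ so large that $\theta_1:=\theta R/(R-2R_0)<1$, and fix $\theta_2\in(\theta_1,1)$. Multiplying $v$ by a constant adds a constant to $V$, so we may assume
\[
V\ge1\quad\text{in }B(0,2R).
\]
Put $V_\e(x)=V(\e x)$, $f(s)=s\log s^2$ and $F(s)=\frac12(s^2\log s^2-s^2)$. For $u(x)=v(\e x)$, equation \eqref{eq} becomes
\begin{equation}\label{res}
-\Delta u+V_\e u=f(u).
\end{equation}
As in \cite{ZZ}, let $g=f$ on $[-e^{-1},e^{-1}]$, extended continuously by constants, and let $G(s)=\int_0^sg$. Then $g$ is odd, bounded and nonincreasing, and
\begin{equation}\label{g}
G\le\min\{F,0\},\qquad 0\le sg(s)-2G(s)\le s^2,\qquad |g(s)-g(t)|\le C|s-t|^{1/2}.
\end{equation}

Set $B_t=B(0,tR/\e)$ and $B=B_1$. For $|\xi|<R_0$, write
\[
d(x)=|x-\xi/\e|,\qquad U_\xi=U^{V(\xi)}(\cdot-\xi/\e).
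\]
The function $m(a)=\frac12|U^a|_2^2=\frac12\pi^{N/2}e^{N+a}$ has positive derivative. Choose smooth $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_0^\infty(B)$, $\chi_1=1$ on $B_{1/2}$ and $|\nabla\chi_i|\le C\e$. Then
\begin{equation}\label{ims}
|\nabla\ph|_2^2=|\nabla(\chi_1\ph)|_2^2+|\nabla(\chi_2\ph)|_2^2+O(\e^2)|\ph|_2^2.
\end{equation}

\begin{lemma}\label{coer}
Under (H1), every compactly supported $\ph\in H^1(\R^N)$ satisfies
\[
\int|\nabla\ph|^2+\big(V_\e+\tfrac14\theta_2d^2\big)\ph^2\ge c\|\ph\|^2.
\]
\end{lemma}
\begin{proof}
Outside $B_{1/2}$ we have $\theta|x|\le\theta_1d$ and $\e d\ge R/4$. So if $\ph=0$ in $B_{1/2}$, rescaling \eqref{form} gives
\begin{equation}\label{out}
-\int V_\e\ph^2\le\theta_1|\nabla\ph|_2|d\ph|_2+C\e^2|d\ph|_2^2
\le\theta_1|\nabla\ph|_2^2+\big(\tfrac14\theta_1+C\e^2\big)|d\ph|_2^2 .
\end{equation}
This proves the claim for such $\ph$. For $\ph$ supported in $B$ it follows from $V_\e\ge1$. Now use \eqref{ims}.
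\end{proof}

Let $Z_j$, $1\le j\le N$, be $x_j$ times a fixed nonzero, nonnegative, radial function in $C_0^\infty(B(0,1))$. For $\rho\le\infty$, put $P_\rho=|x|^2-N-2$ if $|x|<\rho$ and $P_\rho=1$ otherwise. Define
\[
q_\rho(\ph)=\int\big(|\nabla\ph|^2+P_\rho\ph^2\big)+\sum_{j=1}^N\Big(\int Z_j\ph\Big)^2 .
\]

\begin{lemma}\label{osc}
There are $Z_0\in C_0^\infty(\R^N)$ and $\kappa>0$ such that, for all large $\rho$, we have $q_\rho(Z_0)<0$, and $q_\rho(\ph)\ge\kappa\|\ph\|^2$ whenever $q_\rho(\ph,Z_0)=0$.
\end{lemma}
\begin{proof}
The operator $-\Delta+|x|^2-N-2$ has the eigenvalue $-2$, with eigenfunction $U^0$, and the eigenvalue $0$, with eigenfunctions $x_jU^0$. Its other eigenvalues are positive. Hence $q_\infty(U^0)<0$, and $q_\infty$ is positive definite on the $L^2$-orthogonal complement of $U^0$. Choose $Z_0\in C_0^\infty$ with $q_\infty(Z_0)<0$.

If the lemma fails, there are $\rho_n\to\infty$ and $\|\ph_n\|=1$ with $q_\infty(\ph_n,Z_0)=0$ and $q_{\rho_n}(\ph_n)\le1/n$. For large $\rho$, the function $(P_\rho-1)^-$ is independent of $\rho$ and has compact support. So a weak limit $\ph$ of $(\ph_n)$ is nonzero, and $q_\infty(\ph)\le0$ by Fatou's lemma. Then $q_\infty\le0$ on the plane spanned by $\ph$ and $Z_0$. This plane contains a nonzero function orthogonal to $U^0$, a contradiction.
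\end{proof}

We carry out the reduction on a ball $D$, with boundary values $w$, in two cases.
\begin{itemize}
\item[] \emph{Case I.} (H1) holds, $D=B(0,L)$ with $L\ge2R/\e$, $w=0$, and $W=\frac14(1+\theta_2)d^2$.
\item[] \emph{Case II.} $D=B$, $w\in H^1(B)$ with $\|w\|_{H^1(B)}<2$, and $W=0$.
\end{itemize}
Let $\psi_\xi=e^{-1-W/2}$, so that $f'(s)\le-W$ for $0<|s|\le\psi_\xi$. Fix $\rho$ so large that Lemma \ref{osc} applies, all $Z_j$ are supported in $B(0,\rho)$, and $U_\xi\le\psi_\xi/4$ for $d\ge\rho-1$. For a small $\delta>0$, independent of $\e$, put
\[
I_\xi(x)=\begin{cases}[U_\xi(x)-\delta,U_\xi(x)+\delta],&d<\rho,\\ [-\psi_\xi(x),\psi_\xi(x)],&d\ge\rho.\end{cases}
\]
Let $k_\xi(x,\cdot)$ equal $f$ on $I_\xi(x)$, and continue it by its tangent lines at the endpoints. Let $K_\xi(x,\cdot)$ be the primitive which equals $F$ on $I_\xi(x)$. In Case II, $k_\xi=g$ and $K_\xi=G$ for $d\ge\rho$. With $Z_{j,\xi}=Z_j(\cdot-\xi/\e)$ and $\lambda_j(u)=\int uZ_{j,\xi}$, define the $C^1$ functional
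\[
\I_\xi(u)=\frac12\int_D\big(|\nabla u|^2+V_\e u^2\big)-\int_DK_\xi(x,u)+\frac12\sum_{j=1}^N\lambda_j(u)^2,\qquad u\in H^1(D).
\]

\begin{lemma}\label{saddle}
There is a unique $u=u(\xi,w)\in w+H_0^1(D)$ solving
\begin{equation}\label{mod}
-\Delta u+V_\e u-k_\xi(x,u)+\sum_{j=1}^N\lambda_j(u)Z_{j,\xi}=0\quad\text{in }D.
\end{equation}
For every $z\in w+H_0^1(D)$,
\begin{equation}\label{stab}
\|u-z\|\le C\|\I_\xi'(z)\|_{H^{-1}(D)}.
\end{equation}
\end{lemma}
\begin{proof}
Split $H_0^1(D)=\R Z_{0,\xi}\oplus Y$, where $Y$ is defined by the translate of the condition $q_\rho(\ph,Z_0)=0$. If $\ph=u-z\in H_0^1(D)$, write $V_\e\ph-k_\xi(x,u)+k_\xi(x,z)=P\ph$. We have $V(\xi)-f'(U_\xi)=d^2-N-2$. Hence, given $\kappa'>0$, for small $\delta$ and $\e$,
\[
|P-P_\rho(\cdot-\xi/\e)|\le\kappa'\quad(d<\rho),\qquad P\ge V_\e+W\quad(d\ge\rho).
\]
Consider $\tilde q(h)=\int(|\nabla h|^2+Ph^2)+\sum\lambda_j(h)^2$, with $\kappa'$ small. By Lemma \ref{osc}, $\tilde q(Z_{0,\xi})\le-c$. Also $\tilde q(h)\ge c\|h\|^2$ on $Y$. In Case II this follows from Lemma \ref{osc} and $V_\e\ge1$. In Case I, use \eqref{ims}, applying Lemma \ref{osc} to $\chi_1h\in Y$ and Lemma \ref{coer} to $\chi_2h$.

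Thus $\I_\xi$ is uniformly concave along $Z_{0,\xi}$ and uniformly convex along $Y$. If $\ph=\ph_0+\ph_1$ with $\ph_0\in\R Z_{0,\xi}$ and $\ph_1\in Y$, then
\[
\big(\I_\xi'(u)-\I_\xi'(z)\big)(\ph_1-\ph_0)=\tilde q(\ph_1)-\tilde q(\ph_0)\ge c\|\ph\|^2.
\]
So $\I_\xi'$, composed with a bounded reflection, is continuous and strongly monotone. The Browder--Minty theorem gives the solution, and the last inequality gives \eqref{stab}.
\end{proof}

Write $u_\xi=u(\xi,0)$. In Case II, let $u^w$ be the minimizer on $w+H_0^1(B)$ of the uniformly convex functional
\[
J_B(u)=\frac12\int_B\big(|\nabla u|^2+V_\e u^2\big)-\int_BG(u).
\]

\begin{proposition}\label{est}
In both cases, $\|u_\xi-U_\xi\|=o(1)$ and $\|u_\xi\|_{H^1(D\setminus B_{1/3})}\le e^{-c/\e}$. In Case I,
\begin{equation}\label{gauss}
0\le u_\xi\le C(1+d)^{N/2}e^{-d^2/4}.
\end{equation}
In Case II,
\begin{equation}\label{split}
\|u^w\|_{H^1(B)}\le\e^{-C},\qquad \|u^w\|_{H^1(B_{2/3})}+\|u(\xi,w)-u_\xi-u^w\|_{H^1(B)}\le e^{-c/\e}.
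\end{equation}
Finally, $u=u(\xi,w)$ satisfies $u-U_\xi=o(1)$ uniformly, and
\begin{equation}\label{inact}
|u-U_\xi|\le\delta/2\quad(d\le\rho+1),\qquad |u|\le\psi_\xi/2\quad(d\ge\rho-1),
\end{equation}
on all of $D$ in Case I and on $B_{1/2}$ in Case II.
\end{proposition}
\begin{proof}
Take $z=\chi_1U_\xi$ in \eqref{stab}. Then $k_\xi(x,z)=f(z)$ and $\lambda_j(z)=0$. The residual consists of $(V_\e-V(\xi))z$ and exponentially small terms. Hence $\|u_\xi-U_\xi\|=o(1)$. By interior estimates, $u_\xi-U_\xi=o(1)$ uniformly on $\{d\le\rho_1\}$ for each fixed $\rho_1$.

For $d\ge\rho$ we have $sk_\xi(x,s)\le-Ws^2$. If $\chi$ is Lipschitz and vanishes for $d\le\rho$, testing \eqref{mod} with $\chi^2u_\xi$ gives
\[
\int|\nabla(\chi u_\xi)|^2+(V_\e+W)(\chi u_\xi)^2\le\int|\nabla\chi|^2u_\xi^2.
\]
For $d\ge\rho+1$, take $\chi=e^{d^2/4}$ in Case I and $\chi=e^{d/2}$ in Case II. In Case I we have $W-d^2/4=\theta_2d^2/4$, so Lemma \ref{coer} applies. In Case II we use $V_\e\ge1$. In both cases we obtain
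\begin{equation}\label{agmon}
\|\chi u_\xi\|\le C,
\end{equation}
which gives the bound outside $B_{1/3}$.

\emph{Case I.} The function $u_\xi^-$ vanishes for $d\le\rho$. Testing with it and using Lemma \ref{coer} shows that $u_\xi\ge0$. Extend $u_\xi$ by zero, and let $M=d(x_0)\ge\rho+2$. The ball $B(x_0,1/M)$ lies in $B$ or misses $B_{1/2}$. Dilate it to the unit ball. By $V_\e\ge1$ or by \eqref{out}, $u_\xi$ becomes a bounded subsolution $\tilde u$ of $-\Delta+\tilde V$, where
\[
-\int\tilde V\ph^2\le C\big(|\nabla\ph|_2|\ph|_2+|\ph|_2^2\big),\qquad\ph\in H_0^1(B(0,1)).
\]
Testing with $\zeta^2\tilde u^{2q-1}$, for a cutoff $\zeta$ and $q\ge1$, gives
$|\nabla(\zeta\tilde u^q)|_2\le Cq\,|(|\zeta|+|\nabla\zeta|)\tilde u^q|_2$.
Moser's iteration and \eqref{agmon} now yield
\[
u_\xi(x_0)\le CM^{N/2}\|u_\xi\|_{L^2(B(x_0,1/M))}\le CM^{N/2}e^{-M^2/4}.
\]
This proves \eqref{gauss}, and with it the uniform convergence on $D$. Since $W/2=\frac18(1+\theta_2)d^2$ and $\theta_2<1$, we get $u_\xi\le\psi_\xi/2$ for $d\ge\rho_1$, with $\rho_1$ fixed. For $d\le\rho_1$, \eqref{inact} follows from the uniform convergence.

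\emph{Case II.} The inequality $J_B(u^w)\le J_B(w)$ gives the first bound in \eqref{split}. Test the equation of $u^w$ with $\chi^2u^w$, where $\chi=0$ on $\partial B$ and $\chi=\exp\{\operatorname{dist}(x,\partial B)/2\}$ at distance at least $1$ from $\partial B$. As above, this gives the bound on $B_{2/3}$. The residual of $z=u_\xi+u^w$ is
\[
k_\xi(x,u_\xi)+g(u^w)-k_\xi(x,u_\xi+u^w)+\sum_j\lambda_j(u^w)Z_{j,\xi}.
\]
The first three terms together are bounded by $C(|u^w|^{1/2}+|u^w|)$ in $B_{1/2}$ and by $C|u_\xi|^{1/2}$ elsewhere. Since $|B|\le C\e^{-N}$, the residual is exponentially small in $L^2$, and \eqref{stab} completes \eqref{split}. Finally $|\Delta u|\le C(1+|u|)$ in $B$, and $u-U_\xi=o(1)$ in $L^2(B_{2/3})$. Interior estimates give uniform convergence on $B_{1/2}$, hence \eqref{inact}.
\end{proof}

Define $\D(\xi,w)=\I_\xi(u(\xi,w))$ and $\Phi(\xi)=\D(\xi,0)$.

\begin{proposition}\label{red}
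The function $\D$ is of class $C^1$. With $u=u(\xi,w)$ and $\lambda_j=\lambda_j(u)$,
\begin{equation}\label{der}
\partial_{\xi_i}\D=\frac1\e\sum_j\lambda_j\int Z_{j,\xi}\,\partial_iu,\qquad |\lambda|\le C\e|\partial_\xi\D|,
\end{equation}
and $\partial_w\D=\I_\xi'(u)$ in Case II. Moreover $\Phi\to m\circ V$ in $C(\Ob)$, and in $C^1(\Ob)$ if $V\in C^1$.
\end{proposition}
\begin{proof}
Fix $\e$, $D$ and $\xi_0$. For $\xi$ near $\xi_0$, replace $K_\xi$ by $K_{\xi_0}$ in $\I_\xi$. By \eqref{inact}, $u(\xi,w)$ is still a critical point, with the same value. The new functional is jointly $C^1$ in $(\xi,u)$, and it keeps the concavity and convexity properties for the splitting at $\xi_0$. Write it as $I(p,t,\ph)$, where $p=(\xi,w)$ and $u=w+tZ_{0,\xi_0}+\ph$ with $\ph\in Y$. By the analogue of \eqref{stab}, its saddle point $(t,\ph)$ depends continuously on $p$. If $(t',\ph')$ corresponds to $p'$, then
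\[
I(p',t,\ph')-I(p,t,\ph')\le\D(p')-\D(p)\le I(p',t',\ph)-I(p,t',\ph).
\]
Hence $\D\in C^1$ and $\D'=\partial_pI$. This gives the formulas for the derivatives. The matrix $(\int Z_{j,\xi}\partial_iu)$ is $o(1)$-close to $(\int Z_{j,\xi}\partial_iU_\xi)$, a nonzero multiple of the identity. This gives the bound on $\lambda$.

By \eqref{inact} and \eqref{g},
$2\Phi=2\I_\xi(u_\xi)-\I_\xi'(u_\xi)u_\xi=|u_\xi|_2^2+o(1)=2m(V(\xi))+o(1)$.
If $V\in C^1$, multiply \eqref{mod} by $\chi\partial_iu_\xi$, where $\chi\in C_0^\infty(B_{1/2})$ equals $1$ on $B_{1/3}$. After integration by parts, the terms containing $\nabla\chi$ are exponentially small. With \eqref{der} we find
\[
\partial_i\Phi=\frac12\int\chi\,(\partial_iV)(\e x)\,u_\xi^2+o(1)=m(V(\xi))\,\partial_iV(\xi)+o(1).\qedhere
\]
\end{proof}

\begin{corollary}\label{inter}
In Case II, the function $\mathcal R(\xi,w)=\D(\xi,w)-\Phi(\xi)-J_B(u^w)$ is of class $C^1$. It satisfies $\partial_w\mathcal R=\I_\xi'(u)-J_B'(u^w)$ and
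\[
|\mathcal R|+|\partial_\xi\mathcal R|+\|\partial_w\mathcal R\|\le e^{-c/\e}.
\]
\end{corollary}
\begin{proof}
The preceding argument shows that $w\mapsto J_B(u^w)$ is $C^1$, with derivative $J_B'(u^w)$. By Proposition \ref{est}, $u-u_\xi$ and $u^w$ are exponentially small in $H^1(B_{1/2})$. Likewise $u-u^w$ and $u_\xi$ are exponentially small in $H^1(B\setminus B_{1/2})$. All norms and volumes involved are at most $\e^{-C}$. This bounds $\mathcal R$ and, by \eqref{der}, $\partial_\xi\mathcal R$. Since $\partial_w\mathcal R$ vanishes on $H_0^1(B)$, we may replace a test function $h$ by $(1-\chi_1)h$. The bound on $\partial_w\mathcal R$ then follows from \eqref{g}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

We use V\'azquez's maximum principle \cite{Va}. It states that a nonnegative solution of $\Delta u\le b(u)$ in a domain is positive or identically zero, provided $b$ is continuous and nondecreasing, $b(0)=0$ and $\int_0^1(sb(s))^{-1/2}ds=\infty$. Applied locally, with $b(s)=Cs+s|\log s^2|$ for small $s$, it shows that nontrivial nonnegative solutions of \eqref{res} are positive.

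\begin{proof}[Proof of Theorem \ref{th1}]
We work in Case I. We claim that $\Phi$ has a critical point $\xi_L\in\Omega$ with $\Phi(\xi_L)=m(\mu)+o(1)$. Under (V1), take a minimum point of $\Phi$ on $\Ob$.

Under (V2)--(V3), put $\nu=\inf_\gamma\max_{\mathcal B}\Phi\circ\gamma$. By Proposition \ref{red}, $\nu=m(\mu)+o(1)$, $\nu>\max_{\mathcal B_0}\Phi$, and $\partial_T\Phi\ne0$ on $\partial\Omega\cap\{\Phi=\nu\}$. Suppose that $\Phi$ has no critical point in $\Omega$ at level $\nu$. A partition of unity gives a smooth vector field, tangent to $\partial\Omega$ and supported near $\{\Phi=\nu\}$, along which $\Phi$ does not increase and decreases strictly on that level set. Its flow preserves $\Omega$, fixes $\mathcal B_0$, and pushes an almost optimal $\gamma$ below the level $\nu$. This contradiction proves the claim.

Thus $V(\xi_L)=\mu+o(1)$, and $\nabla V(\xi_L)=o(1)$ if $V\in C^1$. By \eqref{der} and \eqref{inact}, $u_{\xi_L}$ solves \eqref{res} in $B(0,L)$. Keep $\e$ fixed and let $L\to\infty$. Along a subsequence, $\xi_L\to\xi_\e$ and $u_{\xi_L}\rightharpoonup u_\e$ in $H^1(\R^N)$. The limit solves \eqref{res} and satisfies \eqref{gauss}. Also $u_\e-U_{\xi_\e}=o(1)$ in $H^1\cap L^\infty$. In particular $u_\e>0$.

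Set $v_\e=u_\e(\cdot/\e)$. Any global maximum point satisfies $x_\e=\xi_\e+o(\e)$. By (V1) or (V3), these points do not accumulate on $\partial\Omega$. This proves (i) and (ii).

For (iii), $u_\e$ is of class $C^2$, and at a local maximum point
\[
-C(1+\e^2d^2)\le V_\e\le\log u_\e^2\le C-\tfrac25d^2 .
\]
Hence $d\le C$ there. On this set, Schauder estimates give $u_\e-U_{\xi_\e}=o(1)$ in $C^2$. The Gausson has a single critical point, which is nondegenerate, so the same holds for $u_\e$ on this set.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s4}

In this section (H2) holds, and $\Phi$, $\D$, $\mathcal R$ refer to Case II. After adding a large constant to $V_1$, we have
\[
\beta V_1-x\cdot\nabla V_1\ge c\langle x\rangle^\alpha\quad\text{on all of }\R^N.
\]
Adding a further constant in $[0,1]$ preserves this. Put
\[
\tau=\alpha-2-2\sigma>0,\qquad \omega(x)=\langle\e x\rangle^\sigma,\qquad H=-\Delta+V_1(\e x).
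\]

\begin{lemma}\label{mor}
For all $\ph\in C_0^\infty(\R^N)$,
\[
\int\langle\e x\rangle^{-\sigma-2}|\nabla\ph|^2+\omega\langle\e x\rangle^\tau\ph^2\le C\e^{-2}\int\omega^{-1}|H\ph|^2.
\]
\end{lemma}
\begin{proof}
We use the original variables, in which the operator is $\tilde H=-\e^2\Delta+V_1$. Let $\Lambda=\langle x\rangle^{-\sigma-2}$, $X=\Lambda x$ and $h=\dv X+\beta\Lambda$. Integration by parts gives
\begin{align*}
\int\tilde H\ph\,(2X\cdot\nabla\ph+h\ph)={}&\e^2\int\Big(2DX(\nabla\ph,\nabla\ph)+\beta\Lambda|\nabla\ph|^2-\tfrac12\ph^2\Delta h\Big)\\
&+\int\Lambda(\beta V_1-x\cdot\nabla V_1)\ph^2 .
\end{align*}
Here $DX\ge-(\sigma+1)\Lambda$, so $2DX+\beta\Lambda\ge\tau\Lambda$. Also $|h|+|\Delta h|\le C\Lambda$. For small $\e$, the right side is therefore at least $c\mathcal E$, where $\mathcal E=\int\Lambda(\e^2|\nabla\ph|^2+\langle x\rangle^\alpha\ph^2)$. The left side is at most $C\e^{-1}\mathcal E^{1/2}(\int\langle x\rangle^{-\sigma}|\tilde H\ph|^2)^{1/2}$. Rescaling finishes the proof.
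\end{proof}

For $L\ge3R/\e$, let $D_L=B(0,L)$ and $\HH=L^2(D_L,\omega\,dx)$. Let $q(u,h)=\int_{D_L}\nabla u\cdot\nabla h+V_1(\e x)uh$. We choose the further constant, depending on $\e$ and $L$, so that $0$ is not a Dirichlet eigenvalue of $H$ in $D_L$. The next lemma selects the boundary condition on $\partial D_L$. Its point is that the bound in (ii) does not depend on $L$.

\begin{lemma}\label{ext}
There are a closed subspace $E$ of $H^1(D_L)$ containing $H_0^1(D_L)$, and a continuous symmetric form $Q$ on $E$, with the following properties.
\begin{itemize}
\item[(i)] $Q(u,h)=q(u,h)$ for $u\in E$ and $h\in H_0^1(D_L)$.
\item[(ii)] $Q$ is closed and bounded below in $\HH$. The associated self-adjoint operator $\mathcal L$ has compact resolvent and has at most $\e^{-C}$ eigenvalues in $(-1/\e,1/\e)$, counted with multiplicity.
\end{itemize}
\end{lemma}
\begin{proof}
For $y\in\HH$, let $T_0y\in H^2\cap H_0^1(D_L)$ solve $HT_0y=\omega y$. The operator $T_0$ is compact and self-adjoint in $\HH$. Let $\mathcal N=\{z\in H^1(D_L):Hz=0\}$, and let $\Pi$ be the orthogonal projection of $\HH$ onto the closure of $\mathcal N$.

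Suppose $\Pi y=0$, and put $\ph=T_0y$. Green's formula gives $\int_{\partial D_L}z\,\partial_n\ph=0$ for all $z\in\mathcal N$. These $z$ have arbitrary traces, so $\partial_n\ph=0$. Thus $\ph\in H_0^2(D_L)$, and Lemma \ref{mor} applies to its extension by zero. It gives
\[
\int_{\{\langle\e x\rangle^\tau\ge\e^{-5}\}}\omega\ph^2\le C\e^3\|y\|_\HH^2.
\]
Cover the remaining ball by $n_0\le\e^{-C}$ cubes of a grid of side $\e^M$, where $M$ is a large constant. Suppose that $\ph$ has mean zero on each cube. Then Poincar\'e's inequality and the gradient term in Lemma \ref{mor} give the same bound on their union. Hence $\|T_0y\|_\HH\le\frac\e3\|y\|_\HH$ on a subspace of $\ker\Pi$ of codimension at most $n_0$. So $T_0(1-\Pi)$ is within $\e/3$ of an operator of rank at most $n_0$. The same is true of its adjoint $(1-\Pi)T_0$.

Since $\Pi T_0\Pi$ is compact, there is a symmetric operator $T_1$ of finite rank, with range $\mathcal Z\subset\mathcal N$, such that $\|\Pi T_0\Pi+T_1\|\le\e/3$. Then
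\[
T:=T_0+T_1=T_0(1-\Pi)+(1-\Pi)T_0\Pi+(\Pi T_0\Pi+T_1)
\]
is within $\e$ of an operator of rank at most $2n_0$. So $T$ has at most $2n_0$ eigenvalues of modulus greater than $\e$.

The operator $T_1$ is invertible on $\mathcal Z$, and $\mathcal Z\cap H_0^1(D_L)=\{0\}$. Define
\[
E=H_0^1(D_L)\oplus\mathcal Z,\qquad Q(\ph+z,\ph'+z')=q(\ph,\ph')+(T_1^{-1}z,z')_\HH.
\]
Property (i) holds because $q(z,\ph')=0$. The form $Q-q$ is continuous and of finite rank on $E$. Hence $Q(u)\ge\frac12\|u\|^2-C_{\e,L}\|u\|_\HH^2$, so $Q$ is closed and bounded below, and $\mathcal L$ has compact resolvent. Finally, $Q(Ty,h)=(y,h)_\HH$ for all $y\in\HH$ and $h\in E$. Thus $\mathcal L^{-1}=T$, which proves (ii).
\end{proof}

Write $E=E_-\oplus E_0\oplus E_+$, according to the spectrum of $\mathcal L$ in $(-\infty,-1/\e]$, $(-1/\e,1/\e)$ and $[1/\e,\infty)$. Then $n=\dim E_-$ is finite and $n_1=\dim E_0\le\e^{-C}$. Let $D'=B(0,L-1)\setminus B$. On $E$, with the $H^1$ norm, consider the even $C^1$ functional
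\[
J(w)=\frac12Q(w)+\frac12\int_{D_L}(V-V_1)(\e x)w^2-\int_BG(w)-\int_{D'}F(w).
\]
By \eqref{g},
\begin{equation}\label{mass}
\int_{D'}w^2\le2J(w)-J'(w)w.
\end{equation}

\begin{lemma}\label{geom}
There are $r,b_0>0$, independent of $\e$ and $L$, such that:
\begin{itemize}
\item[(i)] $J(w)\le e^{-c/\e}-\|w\|_\HH^2$ on $E_-$.
\item[(ii)] $J\ge0$ on $\mathcal C:=\{w\in E_+:Q(w)\le r^2\}$, and $J\ge b_0$ at the points of $\mathcal C$ where $Q(w)=r^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $M\ge2$, the maximum of $-G(s)-Ms^2/2$ is $e^{-M}/2$. Apply this with $M=\omega(x)/(2\e)$ and use $G\le\min\{F,0\}$. On $E_-$ we get
\[
J(w)\le\Big(-\frac1{2\e}+C+\frac1{4\e}\Big)\|w\|_\HH^2+\frac12\int_{\R^N}e^{-\omega/(2\e)}.
\]
The last integral is at most $e^{-c/\e}$.

(ii) Let $\vartheta=\chi e^{-\omega}$, where $\chi\in C_0^\infty(D_L)$, $0\le\chi\le1$, $\chi=1$ on $B(0,L-1)$ and $|\nabla\chi|\le2$. By (H2), $V_1(\e x)\ge-Ce^{\omega}$. If $w\in E_+$ is in the domain of $\mathcal L$, then $Hw=\omega\mathcal Lw$ in $D_L$. Therefore
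\[
\|\vartheta w\|^2=\int\vartheta^2w\big(\omega\mathcal Lw-V_1(\e x)w\big)+\int\big(|\nabla\vartheta|^2+\vartheta^2\big)w^2\le C\|\mathcal Lw\|_\HH^2.
\]
Also $|\vartheta w|_2\le\|w\|_\HH$. Interpolation in the Hilbert scale of the positive part of $\mathcal L$ gives $\|\vartheta w\|_{H^{1/2}(\R^N)}^2\le CQ(w)$ on $E_+$. Hence $|\vartheta w|_p^2\le CQ(w)$ for $p=2+1/N$.

With $M=p/(p-2)$ we have $\log s^2\le2M\omega+C|e^{-M\omega}s|^{p-2}$. So $F(s)\le C\omega s^2+C|e^{-\omega}s|^p$. Since $G\le0$ and $\|w\|_\HH^2\le\e Q(w)$ on $E_+$, we conclude that
\[
J(w)\ge\tfrac14Q(w)-CQ(w)^{p/2}\quad\text{on }E_+.\qedhere
\]
\end{proof}

We now attach the peak, cutting off the interaction as in \cite{Ra}. Let $\zeta$ be smooth, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[3,\infty)$. On $\Ob\times E$ put
\[
\Theta(\xi,w)=\Phi(\xi)+J(w)+S(\xi,w),\qquad S=\zeta\big(\|w\|_{H^1(B)}^2\big)\,\mathcal R(\xi,w|_B).
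\]
By Corollary \ref{inter}, we can fix $\eta=e^{-c/\e}$, at least as large as the constant in Lemma \ref{geom}(i), such that
\begin{equation}\label{S}
|S|+|\partial_\xi S|\le\eta,\qquad |\partial_wS(\xi,w)h|\le\eta\quad\text{whenever }h=w\text{ on }B.
\end{equation}
Write $J^a=\{w\in E:J(w)<a\}$. All homology and cohomology groups below are singular, with coefficients in $\mathbb Z_2$.

\begin{proposition}\label{class}
There are levels $l<0<a\le\e^{-C}\eta$ such that the inclusion induces a nonzero map
\[
H_*(J^a,J^l)\to H_*(J^{a+5\eta},J^{l+5\eta}).
\]
\end{proposition}
\begin{proof}
For $0\le j\le n_1+1$, put $a_j=5(j+1)\eta$, $l_j=a_j-a_{n_1+1}$ and $\mathcal P_j=(J^{a_j},J^{l_j})$. For small $\e$ we have $l_j\le0$ and $\eta<a_j<b_0$.

Let $H^*_{\rm eq}$ denote Borel equivariant cohomology for the action $w\mapsto-w$. Then $H^*_{\rm eq}(\{0\})=\mathbb Z_2[t]$, with $t$ of degree one. Let $i_j$ be the least $k$ such that some class in $H^k_{\rm eq}(\mathcal P_j)$ restricts to $t^k$ on the pair $(\{0\},\emptyset)$. Restriction shows that $i_j\le i_{j+1}$. We claim that
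\begin{equation}\label{ind}
n\le i_j\le n+n_1.
\end{equation}

By Lemma \ref{geom}(i), $\mathcal P_j$ contains the pair formed by a large ball of $E_-$ and its boundary. By the Thom isomorphism, this pair has no equivariant cohomology in degrees below $n$. This proves the lower bound.

For the upper bound, let $\pi$ be the spectral projection onto $E_-\oplus E_0\cong\R^{n+n_1}$. Let $\mathcal O=\{w\in J^{a_j}:Q(w-\pi w)<r^2\}$. By Lemma \ref{geom}(ii), $\mathcal O$ is an open neighborhood in $J^{a_j}$ of the relatively closed set $\mathcal C\cap J^{a_j}$, and $\mathcal C\cap J^{l_j}=\emptyset$. Pull back the equivariant Thom class by
\[
\pi:(\mathcal O,\mathcal O\setminus\mathcal C)\to(\R^{n+n_1},\R^{n+n_1}\setminus\{0\}).
\]
Extend it by excision to $(J^{a_j},J^{a_j}\setminus\mathcal C)$, and restrict it to $\mathcal P_j$. Its restriction to $0$ is the Euler class $t^{n+n_1}$. This proves \eqref{ind}.

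There are $n_1+2$ pairs, so $i_j=i_{j+1}=:k$ for some $j$. Take a class in $H^k_{\rm eq}(\mathcal P_{j+1})$ restricting to $t^k$. By the minimality of $i_j$, its restriction to $\mathcal P_j$ is not a multiple of $t$. The Gysin sequence
\[
H^{k-1}_{\rm eq}(\mathcal P_j)\xrightarrow{\ t\ }H^k_{\rm eq}(\mathcal P_j)\longrightarrow H^k(\mathcal P_j)
\]
is exact, so this restriction has nonzero image in $H^k(\mathcal P_j)$. Hence $H^k(\mathcal P_{j+1})\to H^k(\mathcal P_j)$ is nonzero. By duality, we may take $(a,l)=(a_j,l_j)$.
\end{proof}

Under (V1), let $A=\emptyset$ and let $\mathfrak a$ be the class of a point. In either case, put
\[
\nu=\inf_{z\in\mathfrak a}\max_{|z|}\Phi=m(\mu)+o(1).
\]
We need a level $\nu'=\nu-o(1)$, with $\sup_A\Phi<\nu'\le\nu-\e$, such that
\begin{equation}\label{reg}
|\nabla\Phi|\ge\e\ \text{ on }\Ob\cap\{\Phi=\nu'\},\qquad |\partial_T\Phi|\ge\e\ \text{ on }\partial\Omega\cap\{\Phi=\nu'\}.
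\end{equation}
Under (V1), take $\nu'=\nu-\e$; the level set is then empty. Under (V3)--(V4), take regular values $\mu_i<\mu$ with $\mu_i\to\mu$. For each fixed large $i$, the level $m(\mu_i)$ satisfies the required inequalities for small $\e$, by (V3) and Proposition \ref{red}. Now let $i\to\infty$ sufficiently slowly as $\e\to0$.

Define the slope
\[
|d\Theta|=|\partial_\xi\Theta|+(1+\|w\|)\|\partial_w\Theta\|_{E^*},
\]
with $\partial_\xi\Theta$ replaced by its tangential part when $\xi\in\partial\Omega$.

\begin{proposition}\label{ps}
The infimum of $|d\Theta|$ over
$\Sigma=\{\Phi\ge\nu',\ \nu+l\le\Theta\le\nu+a+2\eta\}$ is zero.
\end{proposition}
\begin{proof}
Suppose not. A partition of unity gives a locally Lipschitz vector field on $\Ob\times E$, tangent to $\partial\Omega\times E$ and of at most linear growth, along which $\Theta$ is nonincreasing and decreases at a uniform rate on $\Sigma$. By \eqref{reg}, near $\{\Phi=\nu'\}$ there is a smooth field $X(\xi)$, tangent to $\partial\Omega$, with $|X|\le1$ and $X\cdot\nabla\Phi\le-\e/2$. By \eqref{S}, $X\cdot\partial_\xi\Theta\le-\e/4$ for every $w$. Using a cutoff in $\xi$, we may thus assume that our field equals $(X,0)$ near $\{\Phi=\nu'\}\times E$.

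The flow exists for all positive times and leaves the set
\[
O=\{\Phi\le\nu'\}\cup\{\Theta<\nu+l+2\eta\}
\]
forward invariant. In a fixed finite time it deforms $O'=O\cup\{\Theta<\nu+a+2\eta\}$, within itself, into $O$. Hence $H_*(O',O)=0$.

Choose $z\in\mathfrak a$ with $\Phi<\nu+\eta$ on $|z|$, and let $\Omega'=\{\xi\in\Ob:\Phi<\nu-\eta\}\supset A$. The class of $z$ in $H_*(\Ob,\Omega')$ is nonzero. Otherwise $\mathfrak a$ would have a representative in $\Omega'$, contrary to the definition of $\nu$. By Proposition \ref{class}, there is a relative cycle $y$ of $(J^a,J^l)$ which is nonzero in $H_*(J^{a+5\eta},J^{l+5\eta})$. By the K\"unneth formula and excision for open sets, $z\times y$ is nonzero in the homology of the pair
\[
\Big((\Ob\times J^{a+5\eta})\cup(\Omega'\times E),\ (\Ob\times J^{l+5\eta})\cup(\Omega'\times E)\Big).
\]
Since $|S|\le\eta$, this pair contains $(O',O)$. For the same reason, $z\times y$ lies in $O'$ and its boundary $\partial z\times y+z\times\partial y$ lies in $O$. This contradicts $H_*(O',O)=0$.
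\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $L\ge1/\eta$, choose $(\xi,w)=(\xi_L,w_L)\in\Sigma$ with $|d\Theta|\le1/L$.

\emph{Step 1: location of the peak.} By \eqref{S}, $|J'(w)w|\le2\eta$ and $J(w)\le\nu-\nu'+a+3\eta=o(1)$. So \eqref{mass} gives
\begin{equation}\label{small}
\int_{D'}w^2=o(1),\qquad J(w)\ge-\eta.
\end{equation}
Hence $\nu'\le\Phi(\xi)\le\nu+a+4\eta$, and $V(\xi)=\mu+o(1)$. If $\xi$ were on $\partial\Omega$, we would also have $|\partial_T\Phi(\xi)|\le2\eta$. This is excluded by (V1) or (V3). Thus $\xi\in\Omega$ and $|\nabla\Phi(\xi)|\le2\eta$. In particular, $\nabla V(\xi)=o(1)$ if $V\in C^1$.

\emph{Step 2: local bounds.} Let $\chi\in C_0^\infty(B(0,L-1))$ satisfy $0\le\chi\le1$, $|\nabla\chi|\le2$ and $\chi=1$ on $B$. By \eqref{S}, $|J'(w)(\chi^2w)|\le C\eta$. Using Lemma \ref{ext}(i) and $sg(s)\le0$, we get
\[
\int|\nabla(\chi w)|^2+V_\e(\chi w)^2\le C\eta+4\int_{D'}w^2+\int_{D'}(\chi w)^2(\log w^2)^+.
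\]
For every $q\ge1$ we have $((\log s^2)^+)^q\le C_qs^2$. By \eqref{small} and the H\"older and Sobolev inequalities, the last integral is therefore $o(1)\|\chi w\|^2$. Since $V_\e\ge1$ on $B$, it follows that
\begin{equation}\label{loc}
\|\chi w\|^2\le o(1)\Big(1+\sup_{\operatorname{supp}\chi}V_\e^-\Big).
\end{equation}
Taking $\chi$ supported in $B_2$ gives $\|w\|_{H^1(B)}=o(1)$. So $S=\mathcal R$ near $(\xi,w)$.

\emph{Step 3: the limit $L\to\infty$.} Let $u=u(\xi,w|_B)$. Now $\partial_\xi\Theta=\partial_\xi\D$, so $|\lambda(u)|\le C/L$ by \eqref{der}. For $h\in H_0^1(B(0,L-1))$, Corollary \ref{inter} gives
\begin{equation}\label{glue}
\partial_w\Theta\,h=\I_\xi'(u)h+\int_{D'}\big(\nabla w\cdot\nabla h+V_\e wh-f(w)h\big)+\big(J_B'(w)-J_B'(u^w)\big)h.
\end{equation}
For $h=w-u^w\in H_0^1(B)$, only the last term remains. The uniform convexity of $J_B$ then gives $\|w-u^w\|_{H^1(B)}\le1/L$. Hence, for fixed $h$, the last term of \eqref{glue} tends to zero as $L\to\infty$.

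Let $\hat u_L$ equal $u$ in $B$ and $w$ outside $B$; the traces agree. Fix $\e$. By \eqref{loc} and \eqref{split}, along a subsequence $\xi_L\to x_\e$ and $\hat u_L\rightharpoonup u_\e$ in $H^1_{loc}(\R^N)$. By \eqref{glue} and \eqref{inact}, $u_\e$ is a weak solution in $\R^N$ of
\begin{equation}\label{almost}
-\Delta u_\e+V_\e u_\e=\begin{cases}g(u_\e)&\text{in }B\setminus B_{1/2},\\ f(u_\e)&\text{elsewhere}.\end{cases}
\end{equation}
We have $\|u^w\|_{H^1(B)}=o(1)$. So Proposition \ref{est}, \eqref{small} and Fatou's lemma give $|u_\e-U_{x_\e}|_2=o(1)$.

\emph{Step 4: removal of the truncation.} By Proposition \ref{est}, $u_\e-U_{x_\e}=o(1)$ uniformly on $B_{1/2}$. By Kato's inequality,
\[
-\Delta|u_\e|\le\big(V_\e^-+(\log u_\e^2)^+\big)|u_\e|.
\]
Fix $T$. On unit balls centered in $\{|x|\le T/\e\}$, the coefficient on the right is uniformly bounded in every $L^q$, $q<\infty$. The local estimate for subsolutions gives
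\[
|u_\e(x)|\le C_T\|u_\e\|_{L^2(B(x,1))}=o(1)\qquad\text{for }R/(2\e)\le|x|\le T/\e.
\]
In particular $|u_\e|<e^{-1}$ in $B\setminus B_{1/2}$, so \eqref{almost} is \eqref{res}. Then $v_\e=u_\e(\cdot/\e)$ satisfies (i) and (ii). By (i) and (V1) or (V3), $x_\e\in\Omega$ for small $\e$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}

In this section $\e>0$ is arbitrary and fixed.

\begin{lemma}\label{non}
Let $h\in C^2(\R^N)$ tend to zero at infinity, and put $P=|\nabla h|^2+\e^2(\Delta h-V)$. Suppose that $P\ge0$ outside a ball and
\[
\liminf_{T\to\infty}\frac1{|\mathbb S^{N-1}|\log T}\int_{1<|x|<T}\frac{P(x)}{|x|^{N+2}}\,dx>\frac14.
\]
Then \eqref{eq} has no positive solution.
\end{lemma}
\begin{proof}
Write a positive solution as $v=e^{(h-S)/\e^2}$, and let $a=e^{2h/\e^2}$. Then
\begin{equation}\label{hj}
\e^2\dv(a\nabla S)-a|\nabla S|^2+2aS=a(P+2h).
\end{equation}
Given a small $\delta>0$, choose $r_1$ such that $|a-1|\le\delta$ and $P\ge0$ for $|x|\ge r_1$. Let $\chi$ be a radial cutoff which rises from $0$ to $1$ on $[r_1,2r_1]$, equals $1$ up to $T$, and decreases to $0$ on $[T,2T]$ with slope $O(1/T)$. Put $\vartheta^2=|x|^{-N-2}\chi^2$. Below, constants do not depend on $T$. We have $\int(\vartheta^2+|\nabla\vartheta|^2)\le C$.

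Since $\dv(x|x|^{-N-2})=-2|x|^{-N-2}$, and $x\cdot\nabla\chi\le0$ for $|x|\ge2r_1$,
\[
2\int S^+\vartheta^2=\int|x|^{-N-2}x\cdot\nabla(S^+\chi^2)\le\int|x||\nabla S|\vartheta^2+C.
\]
Multiply \eqref{hj} by $\vartheta^2$ and integrate. The divergence term is at most $\delta\int|\nabla S|^2\vartheta^2+C$. Therefore
\begin{align*}
(1-\delta)\int P\vartheta^2&\le\int\big((1+\delta)|x||\nabla S|-(1-2\delta)|\nabla S|^2\big)\vartheta^2+C\\
&\le\frac{(1+\delta)^2}{4(1-2\delta)}|\mathbb S^{N-1}|\log T+C.
\end{align*}
For small $\delta$ and large $T$, this contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{ode}
Let $q\in C^1([x_0,\infty))$, $x_0>0$, satisfy $q'\ge0$ and $q\ge cx^2$. If $u\in L^2(x_0,\infty)$ solves $u''+qu+f(u)=0$, then $\mathcal A=u^2+u'^2/q$ is integrable and tends to zero at infinity.
\end{lemma}
\begin{proof}
We have $2F+1\ge0$. So $\mathcal E=\mathcal A+(2F(u)+1)/q$ satisfies $\mathcal E\ge\mathcal A$ and $\mathcal E'=-q'(u'^2+2F(u)+1)/q^2\le0$. Hence $\mathcal A$ is bounded and $|uu'|\le C\sqrt q$. In the identity
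\[
(uu'/q)'=u'^2/q-u^2-uf(u)/q-q'uu'/q^2,
\]
the last three terms are integrable and $uu'/q\to0$. Thus $\mathcal A$ and $\mathcal E$ are integrable. Being monotone, $\mathcal E$ tends to zero.
\end{proof}

\begin{remark}\label{rem1d}
Suppose that $N=1$, and that $V$ is $C^1$ with $xV'\le0$ and $V\le-cx^2$ for large $|x|$. By Lemma \ref{ode}, the solutions of Theorem \ref{th2} then tend to zero pointwise at infinity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Apply Lemma \ref{non} with $h=0$, together with the maximum principle recalled in Section \ref{s3}.

(ii) For each integer $j\ge2$, choose a smoothed sawtooth $h_j\in C_0^\infty((j,j+1))$ with $|h_j|\le1/j$ and $|h_j'|\le j/2$, such that $|h_j'|=j/2$ on $(j,j+1)$ except on a set of measure at most $1/j$. Let $h(x)=\sum_jh_j(|x|)$. Let $V$ be smooth, equal to $\Delta h-|x|^2$ for $|x|\ge1$, and with a strict local minimum at $0$. Since $|\nabla h|\le|x|/2$, the computation in Remark \ref{rem1} gives \eqref{form} with $\theta=1$. In Lemma \ref{non} we have $P=|\nabla h|^2+\e^2|x|^2$ for $|x|\ge1$, so the limit there is $\frac14+\e^2$. Hence there is no positive solution.

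(iii) Let $u\in L^2(\R)$ be a nontrivial solution of \eqref{res}. For large $x$, Lemma \ref{ode} applies with $q=\e^2x^2\log(\e x)$. The function $f$ satisfies Osgood's uniqueness condition, so $\mathcal A>0$. We have
\[
\mathcal A'=-q'u'^2/q^2-2u'f(u)/q.
\]
Put $y=1-\log\mathcal A$. For large $x$ we have $|f(u)|\le C\sqrt{\mathcal A}\,y$, and hence
\[
y'\le\frac{q'}q+\frac{Cy}{\sqrt q}\le\frac3x+\frac y{2x}.
\]
Thus $y\le C\sqrt x$, and $|F(u)|+|uf(u)|\le C\sqrt x\,\mathcal A$.

Let $\gamma=q'/(2q^{3/2})$, so that $\gamma=O(x^{-2})$ and $\gamma'=O(x^{-3})$. Define
\[
I=\sqrt q\,\mathcal A+2F(u)/\sqrt q+\gamma uu'.
\]
Then $I/(\sqrt q\,\mathcal A)\to1$ as $x\to\infty$, and
\[
I'=\gamma'uu'-\gamma\big(2F(u)+uf(u)\big)=O(x^{-2})\,I.
\]
So $I$ has a positive limit, and $\mathcal A\ge c/(x\sqrt{\log x})$ for large $x$. This contradicts the integrability of $\mathcal A$.
\end{proof}

\end{document}
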